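\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{questi}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcut}{\mathrm{d}_\Box}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\title{The devil's staircase for chip-firing on sparse random graphs and on general graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the activity diagrams of parallel chip-firing on the largest component of $G(n,p)$ converge whenever $np\to\infty$ and the distribution of the chips has a nonatomic limit. This fails for $p=c/n$, for every $c>1$. The limit is a devil's staircase unless the limiting distribution, taken modulo $1$, has a positive real-analytic density. Convergence comes from a continuity theorem for the activity that puts no condition on the degrees of the approximating graphs, answering a question of Kiss, Levine and T\'othm\'er\'esz. We also prove their conjecture on the lower and upper activity, and show that on every graphon of finite diameter a generic chip configuration produces a devil's staircase.
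\end{abstract}

\section{Introduction}

This paper concerns the response of parallel chip-firing to the addition of chips at every vertex of a large graph. In simulations on the square lattice, Bagnoli, Cecconi, Flammini and Vespignani \cite{BCFV} saw the activity grow like a Devil's staircase. Levine \cite{L} established this for complete graphs, where the limiting activity is the rotation number of a family of circle maps. Kiss, Levine and T\'othm\'er\'esz \cite{KLT} extended the result to $G(n,p)$ with $p$ fixed, by developing chip-firing on graphons. Their proof needs all degrees to be linear in $n$. Like Levine's, it assumes that no map in the family has finite order. More recently, Wang and Lannan \cite{WL} located the single stair of height $1/2$ on an arbitrary graph.

Here we obtain the whole staircase in the optimal range $np\to\infty$. We remove the finite order hypothesis for all chip distributions except real-analytic ones, and we go beyond constant graphons.

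\subsection{Preliminaries}

Let $G$ be a finite connected graph with at least one edge. For $S,S'\subseteq V(G)$, let $e(S,S')$ count the ordered pairs in $S\times S'$ that form an edge. Put $\vol(S)=\sum_{v\in S}\deg(v)$ and $\vol(G)=2|E(G)|$.

A \emph{chip configuration} is a function $\sigma:V(G)\to[0,\infty)$. In one step, every vertex $v$ fires $\fl{\sigma(v)/\deg(v)}$ times, and each firing sends one chip along each edge at $v$. The \emph{odometer} $u_t(v)$ counts the firings of $v$ in the first $t$ steps. The \emph{activity} $a(G,\sigma)=\lim u_t(v)/t$ exists and does not depend on $v$. The \emph{activity diagram} is $s(G,\sigma)(y)=a(G,\sigma+y\deg)$ for $y\in[0,1]$. As in \cite{L}, a \emph{Devil's staircase} is a continuous, nondecreasing, nonconstant function that is locally constant on an open dense set.

The \emph{profile} of $\sigma$ is the distribution of $\sigma(v)/\deg(v)$ when $v$ is chosen with probability $\deg(v)/\vol(G)$. We say that profiles \emph{converge} to $\mu$ if they converge weakly and their means converge to the mean of $\mu$. Throughout, $\mu$ is a nonatomic probability measure on $[0,\infty)$ with finite mean. Define
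\[
\varphi_\mu(x)=\int\fl{\theta+x}\,d\mu(\theta),\qquad \Phi_y=\varphi_\mu+y .
\]
The map $\varphi_\mu$ is continuous and nondecreasing, and $\varphi_\mu(x+1)=\varphi_\mu(x)+1$. So $\Phi_y$ has a rotation number
\[
s_\mu(y)=\lim_{t\to\infty}\Phi_y^t(x)/t ,
\]
which is continuous and nondecreasing in $y$. If $\mu$ lives on $[0,1]$, then the $\Phi_y$ are the maps used in \cite{L,KLT}, and $s_\mu(0)=0$, $s_\mu(1)=1$.

\subsection{Results}

Our main result is Theorem \ref{t:ER}. Let $G_n$ be the largest component of $G(n,p_n)$, where $np_n\to\infty$. Then almost surely, for all configurations $\sigma_n$ whose profiles converge to $\mu$, the diagrams $s(G_n,\sigma_n)$ converge uniformly to $s_\mu$. The limit is a Devil's staircase unless $\mu$ modulo $1$ has a strictly positive real-analytic density. This contains \cite[Theorem 6.8]{KLT}. Convergence fails for $p_n=c/n$ with any $c>1$ (Proposition \ref{p:sharp}), and some analytic densities do not give a staircase (Remark \ref{r:cauchy}). We have not been able to determine exactly which analytic densities are exceptional; see Question \ref{q:mobius}.

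The convergence follows from Theorem \ref{t:cont}, which strengthens the continuity theorem of \cite{KLT}. The approximating graphon may now have arbitrarily small degrees, and it may even be unbounded. In particular, \cite[Question 5.4]{KLT} has a positive answer. The proof rests on a bound for the flow of chips across a level set of the odometer. The same bound settles \cite[Conjecture 4.4]{KLT}, in Theorem \ref{t:liminf}.

The staircase property follows from Theorem \ref{t:circle}: if a family $\varphi+y$ of monotone circle maps has no mode locking on some interval of parameters, then $\varphi$ is a real-analytic diffeomorphism. We prove this using Loewner's theorem on operator monotone functions.

Finally, Theorem \ref{t:generic} shows that on every graphon of finite diameter, a generic configuration has a Devil's staircase with a stair at each rational height.

\section{Parallel chip-firing on unbounded graphons}

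We adapt the framework of \cite{KLT} to the unbounded limit objects of sparse graphs \cite{BCCZ}. Lebesgue measure is denoted by $\lambda$, and relations between functions on $[0,1]$ are meant almost everywhere.

A \emph{kernel} is a symmetric nonnegative $W\in L^1([0,1]^2)$ that is \emph{connected}, meaning that $\int_A\int_{A^c}W>0$ whenever $0<\lambda(A)<1$. Its degree function $\deg_W(x)=\int W(x,y)\,dy$ is then positive. A \emph{graphon of finite diameter} is a kernel with $W\le1$ and $\deg_W\ge d$ for some $d>0$. This agrees with the notion in \cite{KLT}, by Theorem 3.2 there. Put
\[
T_Wf(x)=\int W(x,y)f(y)\,dy,\qquad \Delta_Wf=T_Wf-f\deg_W .
\]
If $f\deg_W\in L^1$, then $\|T_Wf\|_1\le\|f\deg_W\|_1$ and $\int\Delta_Wf=0$. The cut distance is $\dcut(W,W')=\sup_{A,B}|\int_A\int_B(W-W')|$. Splitting functions into positive and negative parts gives the standard bound
\begin{equation}\label{e:cut}
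\|T_Wf-T_{W'}f\|_1\le4\|f\|_\infty\,\dcut(W,W').
\end{equation}
In particular, $\|\deg_W-\deg_{W'}\|_1\le4\,\dcut(W,W')$. We drop the subscript $W$ when it is clear.

A \emph{chip configuration} on $W$ is a nonnegative $\sigma\in L^1$. It will be useful to define the odometer $u_t=u_t(W,\sigma)$ for every real $\sigma\in L^1$, by
\begin{equation}\label{e:rec}
u_0=0,\qquad u_{t+1}=\fl{\frac{\sigma+Tu_t}{\deg}},\qquad U^t\sigma=\sigma+\Delta u_t .
\end{equation}
By induction $u_t\deg\in L^1$. Since $u_{t+1}-u_t=\fl{U^t\sigma/\deg}$, this is the process of \cite{KLT} when $\sigma\ge0$. In that case $U^t\sigma\ge0$, $\|U^t\sigma\|_1=\|\sigma\|_1$, and $u_t$ is nondecreasing in $t$.

A graph $G$ with a configuration $\sigma$ is a special case. Partition $[0,1]$ into intervals $I_v$ of lengths $m_v>0$, and fix $c>0$. Put $W=c/(m_um_v)$ on $I_u\times I_v$ for each edge $uv$, and $W=0$ elsewhere. Put $\tilde\sigma=c\sigma(v)/m_v$ on $I_v$. We call $(W,\tilde\sigma)$ a \emph{kernel version} of $(G,\sigma)$. By \eqref{e:rec}, the two have the same odometers. On $n$ vertices, the choice $m_v=1/n$, $c=1/n^2$ is the one made in \cite{KLT}.

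\begin{lemma}\label{l:basic}
Let $W$ be a kernel, $\sigma\in L^1$ and $k\in\Z$.
\begin{enumerate}
\item[(i)] $u_t(W,\sigma)$ is nondecreasing in $\sigma$, and $u_t(W,\sigma+k\deg)=u_t(W,\sigma)+kt$.
\item[(ii)] Let $w$ be integer-valued with $w\deg\in L^1$. If $u_t\le k+w$, then
\[
u_{t+i}\le k+w+u_i(W,\sigma+\Delta w)\qquad\text{for all } i\ge0 .
\]
The same holds with both inequalities reversed.
\item[(iii)] If $0\le\sigma<k\deg$, then $U^t\sigma<k\deg$ for all $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $u\mapsto\fl{(\sigma+Tu)/\deg}$ is monotone in $u$ and in $\sigma$. It sends $k+w+v$ to $k+w+\fl{(\sigma+\Delta w+Tv)/\deg}$. Parts (i) and (ii) follow by induction. In (iii), each point keeps less than $\deg$ chips and receives at most $(k-1)\deg$.
\end{proof}

The next lemma bounds the influence of the points that are far ahead or far behind. Its bounds do not deteriorate with time.

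\begin{lemma}\label{l:flux}
Let $\sigma$ be a chip configuration on a kernel $W$. Let $u=u_t$, $k\in\Z$, $A=\{u>k\}$ and $B=\{u<k\}$. Then
\begin{align}
\int_A\int_{A^c}W(x,y)\,|u(x)-u(y)|\,dy\,dx&\le\int_A\sigma,\label{e:fluxA}\\
\int_B\int_{B^c}W(x,y)\,|u(x)-u(y)|\,dy\,dx&\le\int_BU^t\sigma,\label{e:fluxB}
\end{align}
and
\begin{equation}\label{e:trunc}
\|\Delta(u-k)^+\|_1\le2\int_A\sigma,\qquad \|\Delta(k-u)^+\|_1\le2\int_BU^t\sigma .
\end{equation}
\end{lemma}
\begin{proof}
We have $-\sigma\le\Delta u\le U^t\sigma$. By the symmetry of $W$, the left sides of \eqref{e:fluxA} and \eqref{e:fluxB} equal $-\int_A\Delta u$ and $\int_B\Delta u$. This proves both bounds.

Let $w=(u-k)^+$. Outside $A$ we have $\Delta w=Tw\ge0$. On $A$ we have $\Delta w=\Delta u+T(k-u)^+\ge-\sigma$. As $\int\Delta w=0$, the first bound in \eqref{e:trunc} follows. In the same way, $\Delta(k-u)^+$ is nonnegative outside $B$ and at least $-U^t\sigma$ on $B$, which gives the second.
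\end{proof}

Following \cite{KLT}, the pair $(W,\sigma)$ is \emph{smooth} if $U^t\sigma/\deg\notin\Z$ almost everywhere, for every $t\ge0$. We use two results of that paper.

\begin{thm}[{\cite[Theorem 4.11 and Proposition 5.11]{KLT}}]\label{t:KLT}
Let $\sigma$ be a chip configuration on a graphon $W$ of finite diameter. Then $u_t/t$ converges almost everywhere to a constant $a(W,\sigma)$. Moreover, $(W,\sigma+y\deg)$ is smooth for all but countably many $y\in[0,1]$.
\end{thm}

We write $s(W,\sigma)(y)=a(W,\sigma+y\deg)$. By Lemma \ref{l:basic}(i), this is defined for all real $y$, is nondecreasing, and satisfies $s(y+1)=s(y)+1$. The same is true on graphs.

\section{Existence of the lower and upper activity}

Without a bound on the degrees the activity need not exist \cite[Proposition 4.1]{KLT}. It was conjectured in \cite{KLT} that the lower and upper limits of $u_t/t$ are nevertheless constant, and proved there when $\sigma/\deg$ is bounded.

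\begin{thm}\label{t:liminf}
For every chip configuration $\sigma$ on a kernel $W$ there are numbers $b_t\in[0,\|\sigma\|_1/\|W\|_1]$ such that $u_t(x)/t-b_t\to0$ for almost every $x$. In particular, $\liminf u_t/t$ and $\limsup u_t/t$ are almost everywhere equal to finite constants $a_-(W,\sigma)$ and $a_+(W,\sigma)$.
\end{thm}

The conjecture is worded with constants in $[0,1]$. That range has to be enlarged, as $\sigma=2\deg$ shows.

\begin{proof}
Let $C=1+\|\sigma\|_1/\|W\|_1$ and $g_t=\min(u_t/t,C)$. Let $c_i=\|W\|_1^{-1}\int g_{i^2}\deg$. Since
\begin{equation}\label{e:incr}
\int(u_{t+1}-u_t)\deg\le\|U^t\sigma\|_1=\|\sigma\|_1,
\end{equation}
we have $c_i\le C-1$.

Suppose $g_t(x)-g_t(y)>\eps$. Then $u_t(x)-u_t(y)>\eps t$, and $u_t(y)\le j\eps t<u_t(x)$ for some integer $j\in[0,C/\eps]$. By \eqref{e:fluxA}, the set of such pairs has measure at most $(1+C/\eps)\|\sigma\|_1/(\eps t)$ with respect to $W\,dx\,dy$. These bounds are summable over $t=i^2$.

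Write $x\sim y$ if $g_{i^2}(x)-g_{i^2}(y)\to0$. By the Borel--Cantelli lemma and Fubini's theorem, almost every $x$ is equivalent to almost every $y$ with $W(x,y)>0$. So some equivalence class $A$ has positive measure, and $\int_A\int_{A^c}W=0$. Connectedness gives $\lambda(A)=1$.

By dominated convergence, $g_{i^2}-c_i\to0$ on $A$. As $c_i\le C-1$, also $u_{i^2}/i^2-c_i\to0$ on $A$. By \eqref{e:incr}, $(u_{(i+1)^2}-u_{i^2})/i^2\to0$ in measure, so $c_{i+1}-c_i\to0$. Since $u_t$ is nondecreasing in $t$, we may take $b_t=c_{\lfloor\sqrt t\rfloor}$.
\end{proof}

\section{The continuity of the activity}

Theorem 5.2 of \cite{KLT} is the case of the following statement in which $W'$ is a graphon with a prescribed lower bound on its degrees.

\begin{thm}\label{t:cont}
Let $W$ be a graphon of finite diameter and $\sigma$ a chip configuration such that $(W,\sigma)$ is smooth. For every $\eps>0$ there is $\delta>0$ with the following property. If $\sigma'$ is a chip configuration on any kernel $W'$, with $\dcut(W,W')<\delta$ and $\|\sigma-\sigma'\|_1<\delta$, then
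\[
|a_\pm(W',\sigma')-a(W,\sigma)|<\eps .
\]
\end{thm}

As in \cite{KLT}, we first compare the two processes for a bounded time. Lemma \ref{l:flux} then lets us restart the comparison indefinitely, with an exceptional set that does not grow. The first step extends \cite[Proposition 5.8]{KLT} to kernels and signed configurations.

\begin{lemma}\label{l:finite}
Let $(W,\sigma)$ be smooth. Let $W_n$ be kernels with $\dcut(W_n,W)\to0$, and let $\sigma_n\to\sigma$ in $L^1$. Then for every $t$,
\[
\lambda\big(u_t(W_n,\sigma_n)\ne u_t(W,\sigma)\big)\to0
\quad\text{and}\quad U^t_{W_n}\sigma_n\to U^t_W\sigma\ \text{ in }L^1 .
\]
\end{lemma}
\begin{proof}
Write $T_n$, $\deg_n$ and $u^n_t$ for the objects belonging to $(W_n,\sigma_n)$. We show by induction that $\lambda(u^n_t\ne u_t)\to0$, and that $T_nu^n_t\to Tu_t$ and $u^n_t\deg_n\to u_t\deg$ in $L^1$. This is trivial for $t=0$.

Assume it for $t$. Then $g_n=\sigma_n+T_nu^n_t$ tends to $g=\sigma+Tu_t$ in $L^1$. So $g_n/\deg_n\to g/\deg$ in measure, and by smoothness $g/\deg\notin\Z$. Hence $v_n=u^n_{t+1}$ equals $v=u_{t+1}$ outside a set $E_n$ with $\lambda(E_n)\to0$.

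Let $v^L=v\one_{\{|v|\le L\}}$ and $r_L=\int_{\{|v|>L\}}(|g|+\deg)$. We have $v_n=v^L$ outside $E_n\cup\{|v|>L\}$. Also $|v_n|\deg_n\le|g_n|+\deg_n$, and the right side converges in $L^1$. Therefore
\[
\limsup_n\int|v_n-v^L|\deg_n\le r_L,\qquad \int|v-v^L|\deg\le r_L .
\]
By \eqref{e:cut}, $T_nv^L\to Tv^L$ and $v^L\deg_n\to v^L\deg$ in $L^1$. So the upper limits of $\|T_nv_n-Tv\|_1$ and $\|v_n\deg_n-v\deg\|_1$ are at most $2r_L$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Let $\deg_W\ge d>0$. Then $U\sigma\le1+\|\sigma\|_1/d$, and $(W,U\sigma)$ is smooth. Performing one step does not change $a_\pm$. By Lemma \ref{l:finite} with $t=1$, we may thus assume that $\sigma\le(M-1)\deg_W$ for an integer $M\ge1$. In particular $\sigma\le M$. Put $K=\lceil2(M+1)/d\rceil$.

Let $(W',\sigma')$ be as in the theorem, for a $\delta$ to be chosen. Write $u'_t=u_t(W',\sigma')$ and $\gamma=(K+M)\delta$.

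\begin{claim}\label{c:shrink}
Let $t\ge0$ and $k\in\Z$.
\begin{enumerate}
\item[(i)] If $\lambda(u'_t>k)\le d/2$, then $\lambda(u'_t>k+K)\le\gamma$.
\item[(ii)] If $\sigma'<M\deg_{W'}$ and $\lambda(u'_t<k)\le d/2$, then $\lambda(u'_t<k-K)\le\gamma$.
\end{enumerate}
\end{claim}
\begin{proof}
For every measurable set $A$,
\begin{equation}\label{e:mass1}
\int_A\sigma'\le M(\lambda(A)+\delta).
\end{equation}
If $\sigma'<M\deg_{W'}$, then Lemma \ref{l:basic}(iii) also gives
\begin{equation}\label{e:mass2}
\int_AU^t_{W'}\sigma'\le M\int_A\deg_{W'}\le M(\lambda(A)+\delta).
\end{equation}
For (i), let $A=\{u'_t>k+K\}$ and $D=\{u'_t\le k\}$. Since $W\le1$ and $\lambda(D^c)\le d/2$, we have $\int_A\int_DW'\ge\lambda(A)d/2-\delta$. By \eqref{e:fluxA} and \eqref{e:mass1},
\[
K\big(\lambda(A)d/2-\delta\big)\le M(\lambda(A)+\delta).
\]
As $Kd/2\ge M+1$, this gives $\lambda(A)\le\gamma$. Part (ii) follows in the same way from \eqref{e:fluxB} and \eqref{e:mass2}.
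\end{proof}

Put $a=a(W,\sigma)$. Choose $N$ such that $K/N<\eps/2$ and $|u_N(W,\sigma)-aN|\le\eps N/2$ outside a set of measure $d/8$. Let $l_-=\lceil(a-\eps/2)N\rceil$ and $l_+=\fl{(a+\eps/2)N}$. By Lemma \ref{l:finite} there is $\eta>0$ such that, for every kernel $W'$ with $\dcut(W,W')<\eta$ and every $\tau\in L^1$ with $\|\tau-\sigma\|_1<\eta$,
\begin{equation}\label{e:block}
l_-\le u_N(W',\tau)\le l_+\quad\text{outside a set of measure at most } d/4 .
\end{equation}
Choose $\delta$ so that $\gamma\le d/4$ and $\delta+2M(\gamma+\delta)<\eta$.

We show by induction on $j$ that
\begin{equation}\label{e:up}
\lambda\big(u'_{jN}>j(l_++K)\big)\le\gamma .
\end{equation}
The case $j=0$ is trivial. Assume \eqref{e:up}, and put
\[
k=j(l_++K),\qquad w=(u'_{jN}-k)^+,\qquad \tau=\sigma'+\Delta_{W'}w .
\]
By \eqref{e:trunc} and \eqref{e:mass1}, $\|\tau-\sigma\|_1\le\delta+2M(\gamma+\delta)<\eta$. Lemma \ref{l:basic}(ii) gives
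\[
u'_{(j+1)N}\le k+w+u_N(W',\tau).
\]
By \eqref{e:up} and \eqref{e:block}, the right side is at most $k+l_+$ outside a set of measure $\gamma+d/4\le d/2$. Claim \ref{c:shrink}(i) now gives \eqref{e:up} for $j+1$.

By Theorem \ref{t:liminf} and the monotonicity of $u'_t$ in $t$, \eqref{e:up} implies
\[
a_+(W',\sigma')\le(l_++K)/N<a+\eps .
\]

Next suppose that $\sigma'<M\deg_{W'}$. Repeat the induction with $k=j(l_--K)$ and $w=-(k-u'_{jN})^+$, using \eqref{e:mass2} and Claim \ref{c:shrink}(ii). It gives $\lambda(u'_{jN}<j(l_--K))\le\gamma$ for all $j$. Hence $a_-(W',\sigma')>a-\eps$.

For general $\sigma'$, put $\sigma''=\min(\sigma',(M-\frac12)\deg_{W'})$. Then
\[
\|\sigma''-\sigma\|_1\le\|\sigma'-\sigma\|_1+4M\dcut(W,W').
\]
After dividing $\delta$ by $1+4M$, the previous case applies to $\sigma''$, and $a_-(W',\sigma')\ge a_-(W',\sigma'')>a-\eps$.
\end{proof}

\begin{cor}\label{c:diag}
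Let $\sigma$ be a chip configuration on a graphon $W$ of finite diameter such that $s(W,\sigma)$ is continuous. Suppose that $(G_n,\sigma_n)$ have kernel versions $(W_n,\tilde\sigma_n)$ with $\dcut(W_n,W)\to0$ and $\|\tilde\sigma_n-\sigma\|_1\to0$. Then $s(G_n,\sigma_n)\to s(W,\sigma)$ uniformly.
\end{cor}
\begin{proof}
For each $y\in[0,1]$ we have $\tilde\sigma_n+y\deg_{W_n}\to\sigma+y\deg_W$ in $L^1$. By Theorems \ref{t:KLT} and \ref{t:cont} and the relation $s(y+1)=s(y)+1$, the diagrams converge on a dense subset of $\R$. They are monotone and the limit is continuous, so the convergence is uniform.
\end{proof}

\section{The Devil's staircase phenomenon}

We first study the staircase on the constant graphon $C_1\equiv1$, and then on an arbitrary graphon of finite diameter. Random graphs are treated last.

\subsection{The constant graphon}

Let $\sigma$ be a chip configuration on $C_1$ with distribution $\mu$. Let $u_t$ be the odometer of $\sigma+y$, and put $x_t=y+\int u_t$. By \eqref{e:rec}, $u_{t+1}=\fl{\sigma+x_t}$ and $x_{t+1}=\Phi_y(x_t)$. This recovers Levine's identity \cite{L}
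\begin{equation}\label{e:levine}
s(C_1,\sigma)=s_\mu .
\end{equation}

\begin{thm}\label{t:stair}
If $s_\mu$ is not a Devil's staircase, then the image of $\mu$ in $\R/\Z$ has a strictly positive real-analytic density. Moreover, in that case some $\Phi_y$ has finite order as a map of the circle.
\end{thm}

For example, $s_\mu$ is a Devil's staircase if $\mu$ is singular, or exponential, or uniform on a proper subinterval of $[0,1]$.

If $s_\mu$ is not a Devil's staircase, it is strictly increasing on some interval. The measure $d\varphi_\mu$ on the circle is the reflection of $\mu$ modulo $1$. So Theorem \ref{t:stair} follows from the next result.

\begin{thm}\label{t:circle}
Let $\varphi:\R\to\R$ be continuous and nondecreasing, with $\varphi(x+1)=\varphi(x)+1$. Let $\rho(y)$ be the rotation number of $\Phi_y=\varphi+y$. Suppose that $\rho$ is strictly increasing on a bounded open interval $J$. Then:
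\begin{enumerate}
\item[(i)] $\Phi_y^q(x)=x+p$ for all $x$, whenever $y\in J$ and $\rho(y)=p/q$;
\item[(ii)] $\rho$ is real-analytic on $J$;
\item[(iii)] $\varphi$ is real-analytic and $\varphi'>0$.
\end{enumerate}
\end{thm}

Part (i) is classical. Smooth families with strictly monotone rotation number were studied by Parkhe \cite{P}. When $\varphi$ is already known to be an analytic diffeomorphism, (ii) can be deduced by reflection from the theorem of Buff and Goncharuk \cite{BG} on Arnold's complex rotation number. That function maps the upper half-plane to itself, which suggests looking for the positivity in Lemma \ref{l:pos} below. The main content of the theorem is that no regularity has to be assumed.

A real function $g$ on an open interval is \emph{operator monotone} if $A\le B$ implies $g(A)\le g(B)$ for Hermitian matrices of any size with spectra in that interval. This property is preserved by pointwise limits.

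\begin{thm}[Loewner \cite{Lo}; see {\cite[Chapter V]{Bh}}]\label{t:loewner}
Let $g$ be $C^1$. If all matrices $\big(\frac{g(y_i)-g(y_j)}{y_i-y_j}\big)_{i,j}$, with $g'(y_i)$ on the diagonal, are positive semidefinite, then $g$ is operator monotone. Every operator monotone function is real-analytic.
\end{thm}

We begin the proof of Theorem \ref{t:circle} with (i). Let $y\in J$ and $\rho(y)=p/q$. For $y'>y$ we have $\rho(y')>p/q$, so $\Phi_{y'}^q(x)>x+p$ for all $x$. For $y'<y$ the opposite inequality holds. Letting $y'\to y$ proves (i). Such a $y$ exists, so $\varphi$ is a homeomorphism.

Let $J'$ be the set of $y\in J$ with $\rho(y)$ irrational. Its complement in $J$ is countable. We recall some standard facts \cite[Chapter 11]{KH}. For $y\in J'$, the circle map $\Phi_y$ has a unique invariant probability measure $\nu_y$. It is nonatomic. It is the limit of the empirical measures of the orbit of $0$, and hence is measurable in $y$. We identify measures on the circle with periodic measures on $\R$. The distribution function $H_y(x)=\int_0^xd\nu_y$ satisfies
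\begin{equation}\label{e:conj}
H_y\circ\Phi_y=H_y+\rho(y),
\end{equation}
and $\int_0^1(\Phi_y(x)-x)\,d\nu_y(x)=\rho(y)$.

Put
\[
c_k(y)=\int_0^1e^{-2\pi ikx}\,d\nu_y(x),\qquad L(y,y')=\frac{\rho(y)-\rho(y')}{y-y'} .
\]
The function $L$ is nonnegative. It is integrable on $J^2$, because $\int_J|\rho(y+\delta)-\rho(y)|\,dy=O(|\delta|)$ by monotonicity. For $y,y'\in J'$, let $\pi_{y,y'}$ be the distribution on the circle of $X-X'$, where $X$ and $X'$ are independent with distributions $\nu_y$ and $\nu_{y'}$. It is nonatomic, and its Fourier coefficients are $c_k(y)\overline{c_k(y')}$.

\begin{lemma}\label{l:identity}
Let $y\ne y'$ be in $J'$, let $\delta=y-y'$, and let $I$ be the segment from $0$ to $\delta$. Then $L(y,y')=\pi_{y,y'}(I)/|\delta|$.
\end{lemma}
\begin{proof}
By \eqref{e:conj},
\[
\rho(y)=\big[H_y(\Phi_{y'}(x)+\delta)-H_y(\Phi_{y'}(x))\big]+\big[H_y(\Phi_{y'}(x))-H_y(x)\big].
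\]
Integrate over one period against $\nu_{y'}$. By invariance, the first bracket gives $\int_0^1(H_y(x+\delta)-H_y(x))\,d\nu_{y'}(x)$. This is $\pi_{y,y'}(I)$ times the sign of $\delta$. As $H_y(x)-x$ is periodic, the second bracket gives $\int_0^1(\Phi_{y'}(x)-x)\,d\nu_{y'}(x)=\rho(y')$.
\end{proof}

\begin{lemma}\label{l:pos}
For every bounded measurable $w:J\to\R$,
\[
\sum_{k\in\Z}\int_0^1\Big|\int_Jw(y)c_k(y)e^{2\pi iksy}\,dy\Big|^2ds\le\int_J\int_Jw(y)w(y')L(y,y')\,dy\,dy' .
\]
\end{lemma}
\begin{proof}
Denote the inner integral on the left by $F_k(s)$. For $0<\eps<1/2$ let $\chi_\eps(x)=\eps^{-1}(1-|x|/\eps)^+$. The values $\hat\chi_\eps(k)=(\sin(\pi k\eps)/\pi k\eps)^2$ of its Fourier transform are nonnegative and summable, and they tend to $1$ as $\eps\to0$. Fix $0<\kappa<1/2$. With $\delta=y-y'$, put
\[
L_{\kappa,\eps}(y,y')=\int_\kappa^{1-\kappa}(\chi_\eps*\pi_{y,y'})(s\delta)\,ds .
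\]
Expanding $\chi_\eps*\pi_{y,y'}$ in its absolutely convergent Fourier series gives
\begin{equation}\label{e:gram}
\sum_k\hat\chi_\eps(k)\int_\kappa^{1-\kappa}|F_k(s)|^2\,ds=\int_J\int_Jw(y)w(y')L_{\kappa,\eps}(y,y')\,dy\,dy' .
\end{equation}
We let $\eps\to0$, treating two regions separately.

\emph{The region $|\delta|\ge\eps/\kappa$.} Let $I^\kappa$ be the segment from $\kappa\delta$ to $(1-\kappa)\delta$. Then $L_{\kappa,\eps}=|\delta|^{-1}\int_{I^\kappa}\chi_\eps*\pi_{y,y'}$. The $\eps$-neighborhood of $I^\kappa$ lies in $I$, so $0\le L_{\kappa,\eps}\le L$ by Lemma \ref{l:identity}. For fixed $y\ne y'$, the value $L_{\kappa,\eps}$ tends to $L_\kappa=\pi_{y,y'}(I^\kappa)/|\delta|$. So dominated convergence applies in this region.

\emph{The region $|\delta|<\eps/\kappa$.} Let $\beta_y(\eps)=\sup_x\nu_y([x-\eps,x+\eps])\le1$. Then $0\le L_{\kappa,\eps}\le\beta_y(\eps)/\eps$. So this region contributes at most
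\[
\frac{2\|w\|_\infty^2}{\kappa}\int_J\beta_y(\eps)\,dy
\]
in absolute value. This tends to $0$, because $\nu_y$ is nonatomic for almost every $y\in J$.

Fatou's lemma applied to \eqref{e:gram} now yields
\[
\sum_k\int_\kappa^{1-\kappa}|F_k(s)|^2\,ds\le\int_J\int_Jw(y)w(y')L_\kappa(y,y')\,dy\,dy' .
\]
Finally $L_\kappa$ increases to $L$ as $\kappa\to0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:circle}(ii) and (iii)]
Let $\rho_\eta$ be the convolution of $\rho$ with a smooth probability density supported in $[-\eta,\eta]$. Let $J_\eta$ be $J$ shortened by $\eta$ at each end. The difference quotient of $\rho_\eta$ is continuous, and it is an average of the translates $L(y-r,y'-r)$ with $|r|\le\eta$. By Lemma \ref{l:pos}, its quadratic form is nonnegative on bounded functions supported in $J_\eta$. Approximating finite combinations of point masses, we see that the matrices in Theorem \ref{t:loewner} are positive semidefinite for $\rho_\eta$ on $J_\eta$. So $\rho_\eta$ is operator monotone there. Letting $\eta\to0$ shows that $\rho$ is operator monotone on $J$, which proves (ii).

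Next we show that $\nu_y$ has an analytic density. Fix an open interval $J_0$ with closure in $J$. Since $L(y,y')=\int_0^1\rho'(y'+s(y-y'))\,ds$ and $\rho$ is analytic, there is $A>0$ such that
\[
|\partial_y^m\partial_{y'}^mL|\le\sup_{J_0}|\rho^{(2m+1)}|\le(A^{m+1}m!)^2\quad\text{on }J_0^2,\text{ for all }m\ge0 .
\]
Let $V_k(y)\in L^2[0,1]$ be the function $s\mapsto c_k(y)e^{2\pi iksy}$. Apply Lemma \ref{l:pos} to $w=b^{(m)}$, for real $b\in C_c^\infty(J_0)$, and integrate by parts on the right. We obtain
\begin{equation}\label{e:weak}
\Big\|\int b^{(m)}(y)V_k(y)\,dy\Big\|_{L^2[0,1]}\le A^{m+1}m!\,\|b\|_1 .
\end{equation}

Take the inner product with $e^{2\pi iksy_0}$, where $y_0\in J_0$. It follows that all distributional derivatives of $c_k(y)\int_0^1e^{2\pi iks(y-y_0)}\,ds$ are bounded on $J_0$. The second factor is smooth, and it is nonzero near $y_0$. So after a change on a null set, each $c_k$ is smooth on $J_0$. Integrating by parts in \eqref{e:weak} and letting $b$ tend to a point mass gives
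\[
\|\partial_y^mV_k(y)\|_{L^2[0,1]}\le A^{m+1}m!\qquad(y\in J_0).
\]

Now $\partial_y^mV_k(y)$ is $e^{2\pi iksy}$ times a polynomial in $s$ of degree at most $m$, whose coefficient of $s^m$ is $(2\pi ik)^mc_k(y)$. Among monic polynomials of degree $m$, the smallest norm in $L^2[0,1]$ is that of the shifted Legendre polynomial. It equals $\binom{2m}{m}^{-1}(2m+1)^{-1/2}\ge8^{-m}$. Hence for $k\ne0$ and $m\ge1$,
\[
|c_k(y)|\le A\Big(\frac{4Am}{\pi|k|}\Big)^m .
\]
For large $|k|$, the choice $m=\fl{\pi|k|/8A}$ gives $|c_k(y)|\le A2^{-m}$. So the Fourier coefficients of $\nu_y$ decay exponentially for all $y$ in a set $Y\subseteq J'\cap J_0$ of full measure in $J_0$. For $y\in Y$ the function $H_y$ is real-analytic, and therefore strictly increasing.

It remains to exclude critical points of $H_y$. For $y\in Y$, let $n_y(x)\ge1$ be the order of the zero of $H_y(\cdot)-H_y(x)$ at $x$. It equals $1$ outside a finite subset of the circle. By \eqref{e:conj},
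\[
\frac{n_y(x)}{n_y(\Phi_y(x))}=\lim_{x'\to x}\frac{\log|\varphi(x')-\varphi(x)|}{\log|x'-x|}.
\]
The right side does not depend on $y$, and it equals $1$ outside a finite subset $F$ of the circle.

For $j\ge1$, the map $y\mapsto\Phi_y^j(x)$ is strictly increasing. So there are only countably many $y$ for which some positive iterate of $\Phi_y$ maps a point of $F$ into $F$. Choose $y\in Y$ different from all of these. Along any two-sided orbit of $\Phi_y$, the value of $n_y$ changes at most once. The orbit consists of distinct points, so $n_y=1$ far out in both directions. Thus $n_y\equiv1$, that is, $H_y'>0$. Therefore $\varphi=H_y^{-1}\circ(H_y+\rho(y))-y$ is an analytic diffeomorphism.
\end{proof}

\begin{rmk}\label{r:cauchy}
Exceptions do occur. For $0\le r<1$ and an integer $k\ge1$, let $\mu$ have the density
\begin{equation}\label{e:cauchy}
\frac{1-r^2}{1-2r\cos(2\pi k\theta)+r^2}\qquad(0\le\theta\le1).
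\end{equation}
For $k=1$, the map $\Phi_y$ acts on $z=e^{2\pi ix}$ by $z\mapsto e^{2\pi iy}(z-r)/(1-rz)$. Such M\"obius maps are known to lock only at integer rotation numbers; see for example \cite{GTP}. Indeed, when $|\cos\pi y|<\sqrt{1-r^2}$ the map is elliptic, and its trace gives $\cos\pi s_\mu(y)=\cos(\pi y)/\sqrt{1-r^2}$. For general $k$, the diagram is obtained from this one by scaling both axes by $1/k$.

On the other hand, suppose that the density of $\mu$ modulo $1$ is entire and nonconstant. Then $s_\mu$ is a Devil's staircase. Otherwise Theorem \ref{t:circle}(i) would make $\varphi_\mu$ an injective entire function, hence affine.
\end{rmk}

We leave the following open.

\begin{questi}\label{q:mobius}
Is $s_\mu$ a Devil's staircase whenever the density of $\mu$ modulo $1$ is not a rotation of \eqref{e:cauchy}?
\end{questi}

\subsection{Graphons of finite diameter}

On a general graphon the dynamics does not reduce to a circle map. The staircase is nevertheless the typical behavior. A generic result of a similar kind, for quasiperiodically forced circle maps, appears in \cite{WZJ}.

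\begin{thm}\label{t:generic}
Let $W$ be a graphon of finite diameter. There is a dense $G_\delta$ set of chip configurations $\sigma$, in the $L^1$ metric, for which $s(W,\sigma)$ is a Devil's staircase. For these $\sigma$, the function $s(W,\sigma)$ on $\R$ takes each rational value on an interval of positive length.
\end{thm}

By Corollary \ref{c:diag}, this staircase is the uniform limit of the activity diagrams of any sequence of connected graphs with configurations, dense or sparse, whose kernel versions converge to $(W,\sigma)$.

Let $d\le\deg_W\le1$ with $d>0$. We work with $\theta=\sigma/\deg$, which changes the $L^1$ metric to an equivalent one. Put $Pf=Tf/\deg$, so that $\|Pf\|_\infty\le\|f\|_1/d$. The odometer satisfies $u_{t+1}=\fl{\theta+Pu_t}$. We write $a(\theta)$ for the activity. It is defined for all $\theta\in L^1$ that are bounded below.

\begin{lemma}\label{l:levy}
If $\|\theta'-\theta\|_1\le r^2$ with $0<r\le1$, then $a(\theta')\le a(\theta+3r/d)$.
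\end{lemma}
\begin{proof}
Let $g=(|\theta'-\theta|+1)\one_{\{|\theta'-\theta|>r\}}$. Then $\|g\|_1\le2r$, so $Pg\le2r/d$. Let $u_t$ and $v_t$ be the odometers of $\theta'$ and $\theta+3r/d$. If $u_t\le v_t+g$, then
\[
u_{t+1}\le\fl{\theta'+2r/d+Pv_t}\le v_{t+1}+g .
\]
So $u_t\le v_t+g$ for all $t$.
\end{proof}

Fix a rational number $\alpha=p/q$ with $q\ge1$. Let $O_\alpha$ be the set of nonnegative $\theta\in L^1$ such that $a(\theta+y)=\alpha$ for all $y$ in some interval of positive length. By Lemma \ref{l:levy}, $O_\alpha$ is relatively open.

To prove that it is dense we use ordered periodic motions, in the manner of the hull functions of Aubry--Mather theory \cite{AL}. A \emph{hull} is a sequence $\omega=(\omega_i)_{i\in\Z}$ of bounded, measurable, integer-valued functions with $\omega_i\le\omega_{i+1}$ and $\omega_{i+q}=\omega_i+1$. Put
\[
L_\omega=\max_i(\omega_i-P\omega_{i-p}),\qquad R_\omega=\min_i(\omega_i+1-P\omega_{i-p}).
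\]
The inequality $z\ge L_\omega$ says that $\fl{z+P\omega_{i-p}}\ge\omega_i$ for all $i$. By induction, the odometer of $z$ is then at least $\omega_{tp}$ minus a constant. Similarly, $z<R_\omega$ says that $\fl{z+P\omega_{i-p}}\le\omega_i$ for all $i$. Thus for bounded $z$,
\begin{equation}\label{e:subsuper}
z\ge L_\omega\ \Rightarrow\ a(z)\ge\alpha,\qquad z<R_\omega\ \Rightarrow\ a(z)\le\alpha .
\end{equation}

\begin{lemma}\label{l:hull}
If $z$ is bounded and $a(z-\eps)<\alpha<a(z+\eps)$, then some hull $\omega$ satisfies $L_\omega\le z+\eps$ and $R_\omega\ge z-\eps$.
\end{lemma}
\begin{proof}
Let $u_t$ be the odometer of $z+\eps$. The functions $u_t/t$ are uniformly bounded, so they converge in $L^1$. Then $Pu_t/t$ converges uniformly, and hence so does $u_{t+1}/t$. Thus $u_N\ge N\alpha$ for some positive multiple $N$ of $q$. Define the hull
\[
\omega^-_i=\max_{0\le j<N}\big(u_j+\fl{(i-jp)/q}\big).
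\]
For $1\le j\le N$, the recursion for $u_j$ gives
\[
u_j+\fl{(i-jp)/q}\le\fl{z+\eps+P\omega^-_{i-p}}.
\]
The term with $j=0$ is at most the term with $j=N$. So $L_{\omega^-}\le z+\eps$.

In the same way, the odometer of $z-\eps$, with a minimum in place of the maximum, gives a hull $\omega^+$ with $z-\eps<R_{\omega^+}$. After adding an integer to $\omega^+$, we have $\omega^-\le\omega^+$.

Define hulls by $\omega^0=\omega^-$ and
\[
\omega^{k+1}_i=\max\big(\omega^k_i,\fl{z-\eps+P\omega^k_{i-p}}\big).
\]
By induction, $\omega^k\le\omega^+$ and $\omega^k_i\le\fl{z+\eps+P\omega^k_{i-p}}$. Let $\omega$ be the increasing limit of the $\omega^k$. By dominated convergence, $\omega_i\le z+\eps+P\omega_{i-p}$ and $z-\eps+P\omega_{i-p}\le\omega_i+1$.
\end{proof}

\begin{lemma}\label{l:dense}
The set $O_\alpha$ is dense among the nonnegative functions in $L^1$.
\end{lemma}
\begin{proof}
It is enough to approximate a bounded $\theta\notin O_\alpha$ with positive infimum. There is $y\in\R$ such that $z=\theta+y$ satisfies $a(z-\eps)<\alpha<a(z+\eps)$ for all $\eps>0$. Fix small $\eps,\kappa>0$, and take $\omega$ from Lemma \ref{l:hull}.

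For any hull and any point $x$, exactly one residue $j$ modulo $q$ has $\omega_j(x)=\omega_{j-1}(x)+1$. Call it the \emph{class} of $x$. If $x$ has class $j$, then $\omega_i(x)$ is constant for $j\le i<j+q$. So at $x$ we have $L_\omega=\omega_j-P\omega_{j-p}$ and $R_\omega=\omega_j-P\omega_{j-p-1}$. Hence
\begin{equation}\label{e:width}
R_\omega(x)-L_\omega(x)=P\one_{\{\text{points of class }j-p\}}(x).
\end{equation}

We now alter the hull on a small set, so that most points have many neighbors in every class. For a large integer $n$ and $0\le j<q$, let $Z_j$ consist of those $x$ for which the fractional part of $nx$ lies in $[j\kappa/q,(j+1)\kappa/q)$. Their union $Z$ has measure $\kappa$. For $x\in Z_j$ put $\omega'_i(x)=\omega_{i+m}(x)$, where $m=m(x)\in\{0,\dots,q-1\}$ is chosen to give $x$ the class $j$. Outside $Z$ put $\omega'=\omega$. Then $\omega\le\omega'\le\omega+\one_Z$. So $L'=L_{\omega'}$ and $R'=R_{\omega'}$ satisfy
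\[
L'\le z+\eps+\one_Z,\qquad R'\ge z-\eps-\kappa/d .
\]

As $n\to\infty$, the functions $\one_{Z_j}$ tend weak$^*$ to $\kappa/q$, so $P\one_{Z_j}\to\kappa/q$ pointwise. Put $r=\kappa/(3q)$. By \eqref{e:width}, the measure of $E=\{R'-L'<2r\}$ tends to $0$. Define
\[
z_1=\max\big(L',\min(z,R'-2r)\big),\qquad z_2=\min(z_1+r,R'-r).
\]
By \eqref{e:subsuper}, $a(z_1)\ge\alpha\ge a(z_2)$. Outside $E$ we have $z_2=z_1+r$, and on $E$ we have $|z_1+r-z_2|\le2r$. So for large $n$, Lemma \ref{l:levy} gives $a(z_1+r/2)\le a(z_2)$. Thus $a(z_1+y')=\alpha$ for $0\le y'\le r/2$.

Finally,
\[
z-\eps-\kappa/d-2r\le z_1\le z+\eps+\one_Z .
\]
If $\eps$ and $\kappa$ are small, then $z_1-y$ is nonnegative, lies in $O_\alpha$, and is as close to $\theta$ in $L^1$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
By Baire's theorem, $\bigcap_{\alpha\in\mathbb Q}O_\alpha$ is a dense $G_\delta$ set. For $\theta$ in this set, the monotone function $y\mapsto a(\theta+y)$ takes every rational value, so it is continuous. Any interval on which it is not constant contains a stair of rational height. Hence it is locally constant on an open dense set.
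\end{proof}

\subsection{Random graphs}

The only property of random graphs that we need is that their \emph{discrepancy}
\[
\disc(G)=\max_{S,S'\subseteq V(G)}\left|\frac{e(S,S')}{\vol(G)}-\frac{\vol(S)\vol(S')}{\vol(G)^2}\right|
\]
is small. This is checked in the appendix.

\begin{thm}\label{t:quasi}
Let $G_n$ be connected graphs with $\disc(G_n)\to0$. If the profiles of $\sigma_n$ converge to $\mu$, then $s(G_n,\sigma_n)\to s_\mu$ uniformly.
\end{thm}
\begin{proof}
Take the kernel version with $m_v=\deg(v)/\vol(G_n)$ and $c=1/\vol(G_n)$. Arrange the intervals in increasing order of $\sigma_n(v)/\deg(v)$. The cut distance of step functions is attained on unions of steps, so $\dcut(W_n,C_1)=\disc(G_n)$.

The function $\tilde\sigma_n$ is the quantile function of the profile of $\sigma_n$. By weak convergence it tends almost everywhere to the quantile function $\sigma$ of $\mu$. The integrals converge too, so $\tilde\sigma_n\to\sigma$ in $L^1$ by Scheff\'e's lemma. Now apply Corollary \ref{c:diag} and \eqref{e:levine}.
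\end{proof}

\begin{thm}\label{t:ER}
Let $np_n\to\infty$, and let $G_n$ be the largest component of $G(n,p_n)$. With probability one, the following holds simultaneously for every nonatomic probability measure $\mu$ on $[0,\infty)$ with finite mean, and every sequence of chip configurations $\sigma_n$ on $G_n$ whose profiles converge to $\mu$.
\begin{enumerate}
\item[(i)] The diagrams $s(G_n,\sigma_n)$ converge uniformly to $s_\mu$.
\item[(ii)] The limit is a Devil's staircase, unless $\mu$ modulo $1$ has a strictly positive real-analytic density and some $\Phi_y$ has finite order on the circle.
\end{enumerate}
\end{thm}
\begin{proof}
Combine Lemma \ref{l:disc}, Theorem \ref{t:quasi} and Theorem \ref{t:stair}.
\end{proof}

\begin{rmk}
The configurations may depend on the graphs in any way. By Lemma \ref{l:disc}, the profiles converge to $\mu$ as soon as the empirical distributions of the numbers $\sigma_n(v)/(np_n)$ converge to $\mu$ weakly and with their means. The hypotheses of \cite[Theorem 6.8]{KLT} imply this, with $\mu$ the distribution of $\sigma/p$.
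\end{rmk}

We finish by showing that the degrees must tend to infinity, even for independent random configurations.

\begin{prop}\label{p:sharp}
Let $G_n$ be connected graphs with average degree at most $D$ and maximum degree $o(\vol(G_n))$. Put $\kappa=1/(8D)$, and let $\mu$ be uniform on $[0,1-\kappa]$. Let $\sigma_n(v)=\theta_v\deg(v)$, where the $\theta_v$ are independent with distribution $\mu$. Then the profiles converge to $\mu$ in probability, and $s_\mu$ is a Devil's staircase with $s_\mu(2\kappa)\ge\kappa$. However, $s(G_n,\sigma_n)(2\kappa)=0$ with probability tending to $1$.
\end{prop}
\begin{proof}
We have $\sum_v\deg(v)^2=o(\vol(G_n)^2)$, so the profiles converge by Chebyshev's inequality. Theorem \ref{t:stair} shows that $s_\mu$ is a Devil's staircase. On $[0,1]$ we have $\varphi_\mu(x)=(x-\kappa)^+/(1-\kappa)\ge x-\kappa$, so $s_\mu(2\kappa)\ge\kappa$.

Only the integer parts of the chip counts affect the firings. Write $\theta_v=(1-\kappa)\xi_v$ with $\xi_v$ uniform on $[0,1]$. The number of whole chips in $\sigma_n+2\kappa\deg$ is at most $X=\sum_v\fl{(\xi_v+2\kappa)\deg(v)}$. The fractional part of $(\xi_v+2\kappa)\deg(v)$ is uniform on $[0,1)$, so
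\[
\mathbb EX=\Big(\frac12+2\kappa\Big)\vol(G_n)-\frac{|V(G_n)|}2\le\Big(\frac12-2\kappa\Big)\vol(G_n).
\]
The variance of $X$ is $o(\vol(G_n)^2)$. Hence $X<|E(G_n)|$ with probability tending to $1$. By a theorem of Bj\"orner, Lov\'asz and Shor \cite{BLS}, a chip-firing game on a connected graph with fewer chips than edges is finite. So the activity is $0$.
\end{proof}

For $c>1$, with probability tending to $1$ the graph $G(n,c/n)$ has at most $cn$ edges, maximum degree $o(n)$, and a component of linear size \cite{JLR}. Proposition \ref{p:sharp} applies to this component. Thus Theorem \ref{t:ER}(i) fails for $p_n=c/n$, for every $c>1$.

\appendix
\section{The discrepancy of sparse random graphs}

The following estimate is standard. We give the proof for the reader's convenience.

\begin{lemma}\label{l:disc}
Let $p=p_n$ satisfy $np\to\infty$, and let $G_n$ be the largest component of $G(n,p)$. With probability one, $G_n$ has $n-o(n)$ vertices, $\sum_v|\deg(v)-np|=o(n^2p)$, and $\disc(G_n)\to0$.
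\end{lemma}
\begin{proof}
For $S,S'\subseteq[n]$, the count $e(S,S')$ is a sum of independent variables with values in $[0,2]$. Its variance is at most $2n^2p$, and its mean is within $np$ of $p|S||S'|$. For $0<\eps\le1$, Bernstein's inequality bounds the probability of a deviation of $\eps n^2p$ from the mean by $2\exp(-\eps^2n^2p/6)$. There are $4^n$ pairs of sets, so for large $n$ the union bound is at most $e^{-n}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:jumbled}
\max_{S,S'}\big|e(S,S')-p|S||S'|\big|=o(n^2p).
\end{equation}
Taking $S'=[n]$ gives $\vol(S)=np|S|+o(n^2p)$ uniformly in $S$. Applied to $\{v:\deg(v)>np\}$ and to its complement, this proves the statement about the degrees.

Suppose that all components have at most $(1-\eps)n$ vertices, where $\eps\le1/3$. Then some union $S$ of components has $\eps n\le|S|\le(1-\eps)n$. Since $e(S,S^c)=0$, this contradicts \eqref{e:jumbled} for large $n$. So $G_n$ has $n-o(n)$ vertices, and $\vol(G_n)=(1+o(1))n^2p$. Both terms in the definition of $\disc(G_n)$ therefore equal $|S||S'|/n^2+o(1)$, uniformly in $S$ and $S'$.
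\end{proof}

\end{document}
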